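\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathbb{G}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}

\title{The mixing time of switch Markov chains:\\
a short proof for all degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Greenhill, Mezei, Mikl\'os, Solt\'esz and Soukup proved that the
\textbf{switch} Markov chain mixes rapidly on $P$-stable families of
unconstrained, bipartite and directed degree sequences. We give a short
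elementary proof of their theorem, which is the same for the three models.

The proof flips a growing arc of an alternating circuit, and moves the two ends
of the arc as in the mountain climbing problem, with the prescribed degrees as
heights. This keeps both the current graph and its encoding within a few edges
of a realization. Stability is never used, so we obtain rapid mixing for
every degree sequence. For unconstrained and bipartite sequences this was
recently shown by spectral methods. For directed sequences it appears to be new.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random graphs with prescribed degrees are a standard null model for networks,
and the usual way to sample them is the \textbf{switch Markov chain}. In each
step it tries to replace two edges by two other edges on the same four vertices,
without changing any degree. The chain is studied for simple graphs
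(\textbf{unconstrained} degree sequences), for bipartite graphs and for directed
graphs. In the last case it may also reverse a directed triangle. It is
\textbf{rapidly mixing} if it gets within total variation distance $\varepsilon$
of the uniform distribution in a number of steps that is polynomial in the
number $n$ of vertices and in $\log(1/\varepsilon)$. The following conjecture
goes back to Kannan, Tetali and Vempala~\cite{KTV}. Its three-model form is
stated in~\cite{Unified}.

\begin{conjecture}[KTV]\label{conj:ktv}
In each of the three models, the switch Markov chain mixes rapidly on the class
of all realizable degree sequences.
\end{conjecture}

Rapid mixing was established for regular graphs~\cite{CDG} (Cooper, Dyer and
Greenhill, 2007), regular digraphs~\cite{G11} (Greenhill, 2011), half-regular
bipartite graphs~\cite{MES} (Mikl\'os, Erd\H{o}s and Soukup, 2013), sequences
with small maximum degree~\cite{GS} (Greenhill and Sfragara, 2018) and strongly
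stable classes~\cite{AK} (Amanatidis and Kleer, 2019). These results have a
common generalization in terms of a notion of Jerrum and Sinclair~\cite{JS90}.
A class of degree sequences is \textbf{\boldmath$P$-stable} if, for some
polynomial $p$, the sequences obtained from a member $\bd$ by raising two
degrees by one have altogether at most $p(n)$ times as many realizations
as $\bd$.

\begin{theorem}[\cite{Unified}, Erd\H{o}s, Greenhill, Mezei, Mikl\'os, Solt\'esz
and Soukup]\label{thm:stable}
On every $P$-stable class of unconstrained, bipartite or directed degree
sequences, the switch Markov chain mixes rapidly.
\end{theorem}

Our aim is a simple proof of Theorem~\ref{thm:stable}. The proof does not need
the stability hypothesis, and gives the following stronger statement. Here
$\tau_\varepsilon$ is the mixing time, and the implied constants are absolute.

\begin{theorem}[proved in Section~\ref{sec:count}]\label{thm:main}
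For every realizable degree sequence on $n$ vertices, the switch Markov chain
satisfies
\[
\tau_\varepsilon=
\begin{cases}
\cO\big(n^{17}(n^2+\log(1/\varepsilon))\big)
  &\text{in the unconstrained and bipartite models,}\\
\cO\big(n^{19}(n^2+\log(1/\varepsilon))\big)
  &\text{in the directed model.}
\end{cases}
\]
In particular, Theorem~\ref{thm:stable} and Conjecture~\ref{conj:ktv} hold.
\end{theorem}

\textbf{Comparison with previous results.}
The proof in~\cite{Unified} constructs a multicommodity flow. It splits
alternating circuits into primitive ones by an invertible reordering procedure
(the $T$-operator), processes these by a sweeping algorithm with several
exceptional cases, and then corrects the bad entries of an auxiliary matrix so
that $P$-stability can be applied. We also construct a flow, but need none of
these steps.

Two cases of Conjecture~\ref{conj:ktv} were settled in 2026 by spectral methods.
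Fu, Qin and Wang~\cite{FQW} treat bipartite graphs. They compare the chain with
a two-row heat-bath chain, reduce to an inequality for three rows, and prove
that inequality by coupling and by harmonic analysis on the Johnson scheme.
A preprint of OpenAI~\cite{OAI} treats the unconstrained case. It reproves the
three-row inequality, transfers it to vertex triples, and adds two estimates to
control updates on disjoint vertex pairs, which no longer commute. These
proofs give much better exponents than ours (see Table~\ref{tab:results}), but
they are more involved, and neither covers the directed part of
Theorem~\ref{thm:stable}. We know of no earlier proof of the directed case of
Conjecture~\ref{conj:ktv}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & unconstrained & bipartite & directed\\ \hline\hline
$P$-stable classes~\cite{Unified}
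 & $\cO(n^{22}m\,p(n))$ & $\cO(n^{18}m\,p(n))$ & $\cO(n^{20}m\,p(n))$\\ \hline
all sequences~\cite{FQW} & -- & $\cO(n^4)$ & --\\ \hline
all sequences~\cite{OAI} & $\cO(n^6)$ & -- & --\\ \hline
all sequences, this paper & $\cO(n^{17})$ & $\cO(n^{17})$ & $\cO(n^{19})$\\ \hline
\end{tabular}
\caption{Bounds on the relaxation time. Here $m$ is the number of edges and $p$
is the stability polynomial.}\label{tab:results}
\end{table}

The idea of our proof is as follows. To travel from a realization $X$ to a
realization $Y$, we flip a growing subset $F$ of $X\sd Y$, one alternating
circuit at a time. The current graph $X\sd F$ has one degree too many at one end
of the flipped arc and one too few at the other. Its encoding $Y\sd F$ has the
opposite defects. Such a defect can be removed by moving a single edge, provided
that the vertex with the surplus has the larger prescribed degree. So one of the
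two graphs can always be repaired. If we keep the two ends of the arc at
matching degrees, then both are close to realizations. The number of encodings
is then at most a polynomial times the number of realizations. This is the
estimate for which stability was previously needed.

\subsection{Some related approaches}

Complementary encodings are due to Jerrum and Sinclair~\cite{JS89}. The use of
all pairings of $X\sd Y$ comes from~\cite{KTV}, and counting pairings with a
bounded number of bad pairs comes from~\cite{CDG}. Amanatidis and
Kleer~\cite{AK} route a flow through graphs with nearly correct degrees and then
move it to nearby realizations, using strong stability to find them.

The mountain climbing problem is classical, see~\cite{GPY}. It was used to build
canonical paths by Bhatnagar, Randall, Vazirani and Vigoda~\cite{BRVV} for
bichromatic matchings, and in~\cite{AK} for joint degree matrices with two
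classes. The work closest to ours is that of Dyer, Jerrum and
M\"uller~\cite{DJM} on perfect matchings of monotone graphs, where two climbers
move along an alternating cycle, guided by the vertex order of the graph. Our
contribution is to take the prescribed degrees as the heights, and to observe
that the current graph and its encoding can then be repaired simultaneously.

\subsection{Structure of the paper}

Section~\ref{sec:def} sets up the three models and proves two local lemmas.
Section~\ref{sec:sinclair} recalls Sinclair's method. We design the flow in
Section~\ref{sec:design} and bound its load in Section~\ref{sec:count}. The only
results used without proof are the classical connectivity theorem
(Theorem~\ref{thm:connected}) and the textbook facts on the spectral gap quoted
in Section~\ref{sec:sinclair}.

\section{Definitions and preliminaries}\label{sec:def}

We identify graphs with their edge sets. In each model we consider subgraphs of
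a fixed graph $H$ on $n$ vertices, whose edges are called \textbf{chords}.
\begin{itemize}
\item In the \textbf{unconstrained} model, $H$ is a complete graph.
\item In the \textbf{bipartite} model, $H$ is a complete bipartite graph.
\item In the \textbf{directed} model, $H$ is a complete bipartite graph minus a
perfect matching. Each vertex $x$ of the digraph has two copies $x^+$ and $x^-$,
the arc $x\to y$ is represented by $x^+y^-$, and the pairs $x^+x^-$ are not
chords. Thus loops are forbidden and opposite arcs are allowed. Here $n$ is
twice the order of the digraph, which does not affect Theorem~\ref{thm:main}.
\end{itemize}
All three graphs have the following property.
\begin{equation}\label{eq:host}
\parbox{0.8\textwidth}{If $x$ and $y$ are joined by a walk of even length in
$H$, then at most one $H$-neighbor of $x$ is not an $H$-neighbor of $y$.}
\end{equation}
Indeed, in the first model the only possible exception is $y$ itself. In the
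other two, $x$ and $y$ lie in the same class, and the only possible exception is
the other copy of $y$ in the directed model.

Fix a degree sequence $\bd=(d(v))_v$. A \textbf{realization} is a subgraph of
$H$ with degree sequence $\bd$. Let $N\le 2^{n^2}$ be the number of realizations.
We may assume $N\ge2$. We write $\one_x$ for the unit vector of the vertex $x$.

To \textbf{flip} a set $F$ of chords in a graph $G$ is to replace $G$ by
$G\sd F$. A \textbf{switch} flips a $4$-cycle of $H$ whose chords are
alternately edges and non-edges of $G$. In the directed model, a
\textbf{triangle reversal} reverses the arcs of an induced directed triangle,
which flips an alternating $6$-cycle of $H$. A \textbf{move} is a switch or, in
the directed model, a triangle reversal. The vertices of the \textbf{Markov
graph} $\G$ are the realizations, and two of them are adjacent if they differ by
a move.

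\begin{theorem}[\cite{Havel,Hakimi} for simple graphs, \cite{Ryser} for
bipartite graphs, \cite{RJB,BM} for digraphs]\label{thm:connected}
In each of the three models, any two graphs with the same degree sequence can be
transformed into each other by a sequence of moves.
\end{theorem}

We will only need this for graphs with at most eight non-isolated vertices. Say
that two graphs \textbf{agree outside} a vertex set $A$ if every edge of their
symmetric difference has both ends in $A$.

\begin{lemma}\label{lem:local}
If two realizations $Z,Z'$ agree outside $A$, then they are joined by a path in
$\G$ all of whose members agree with $Z$ outside $A$. Its length is less than
$2^{\binom{|A|}{2}}$.
\end{lemma}

\begin{proof}
Delete from $Z$ and $Z'$ the edges that do not lie inside $A$. The two remaining
graphs have the same degree sequence, so Theorem~\ref{thm:connected} joins them
by a sequence of moves, and we may assume that no graph is repeated. The
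vertices not in $A$ have degree zero, so no move touches them. Now put the
deleted edges back.
\end{proof}

The next lemma is the exchange argument familiar from the Havel--Hakimi theorem.

\begin{lemma}[Repair]\label{lem:repair}
Let $x,y$ be joined by a walk of even length in $H$, and let $d(x)\ge d(y)$.
Suppose that $W\subseteq H$ has degree sequence $\bd+\one_x-\one_y$. Then either
$x=y$ and $W$ is a realization, or $W-zx+zy$ is a realization for some
vertex $z$.
\end{lemma}

\begin{proof}
Let $x\ne y$. In $W$, the degree of $x$ exceeds that of $y$ by at least two. So
at least two $W$-neighbors of $x$ are not $W$-neighbors of $y$.
By~\eqref{eq:host}, one of them, say $z$, forms a chord with $y$.
\end{proof}

We call the realization given by Lemma~\ref{lem:repair} a \textbf{repair} of $W$.

\section{Sinclair's multicommodity flow method}\label{sec:sinclair}

We use only the following properties of the transition matrix $P$ of the switch
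Markov chain. It is symmetric, it is lazy (that is, $P(G,G)\ge\frac12$), and
$P(G,G')\ge\beta$ for every edge $GG'$ of $\G$, where
\[
\beta=n^{-4}\ \text{ in the unconstrained and bipartite models},\qquad
\beta=n^{-6}\ \text{ in the directed model}.
\]
The chains defined in~\cite[Sections 3 and 6]{Unified} have these properties.
The directed chain there may also flip certain other $6$-cycles, and such
additional transitions are allowed here.

The \textbf{mixing time} $\tau_\varepsilon$ is the least number of steps after
which the chain is within total variation distance $\varepsilon$ of the uniform
distribution, from every initial state. The \textbf{relaxation time} is
$\trel=1/(1-\lambda_2)$, where $\lambda_2$ is the second largest eigenvalue of
$P$. For a lazy, irreducible, symmetric chain we have
(see~\cite[Proposition 1]{Sinclair})
\begin{equation}\label{eq:mix}
\tau_\varepsilon\le\big\lceil\trel\cdot\log(N/\varepsilon)\big\rceil .
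\end{equation}

Suppose that for each ordered pair $X\ne Y$ of realizations we are given a
random walk $\gamma_{X,Y}$ from $X$ to $Y$ in $\G$, with an arbitrary
distribution. The \textbf{load} of an edge $e$ of $\G$ is the sum, over all
$X\ne Y$, of the expected number of times that $\gamma_{X,Y}$ traverses $e$.

\begin{theorem}[Sinclair~\cite{Sinclair}]\label{thm:sinclair}
If every walk has length at most $L$ and every edge has load at most $\rho N$,
then $\trel\le L\rho/\beta$.
\end{theorem}

\begin{proof}
Let $f$ be a real function on the realizations. Applying the Cauchy--Schwarz
inequality along each walk and taking expectations, we get
\begin{align*}
\sum_{X,Y}\big(f(X)-f(Y)\big)^2
&\le L\rho N\sum_{GG'\in E(\G)}\big(f(G)-f(G')\big)^2\\
&\le \frac{L\rho}{\beta}\cdot N\sum_{X,Y}P(X,Y)\big(f(X)-f(Y)\big)^2 .
\end{align*}
By the variational formula for $\lambda_2$, the relaxation time is the least
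constant that can replace $L\rho/\beta$ in the resulting inequality.
\end{proof}

\section{Multicommodity flow -- designing the paths}\label{sec:design}

Fix two realizations $X\ne Y$, and let $\nabla=X\sd Y$. We construct
$\gamma_{X,Y}$ in three steps.
\begin{enumerate}[label=\textbf{(Step \arabic*)},leftmargin=5.5em]
\item Split $\nabla$ into alternating circuits by a random pairing.
\item For each circuit, find a route for the two ends of the flipped arc.
\item Repair the graphs along the route, and join consecutive repairs by moves.
\end{enumerate}
The pairing is the only random ingredient. All other choices are made by
arbitrary fixed rules.

\subsection{(Step 1) -- the circuit decomposition}

A \textbf{pairing} of $\nabla$ partitions, at each vertex, the incident edges of
$\nabla$ into pairs. Following the pairs from edge to edge decomposes $\nabla$
into closed trails, called \textbf{circuits}. A circuit may visit a vertex any
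number of times. We list the circuits in the order of their smallest edges, with
respect to a fixed order of the chords. This list depends only on the pairing,
and not on which edges come from $X$.

Each vertex $v$ meets the same number $\delta_v$ of edges of $X\setminus Y$ and
of $Y\setminus X$. Let $S_{X,Y}$ be the set of pairings in which every pair
consists of an edge of $X$ and an edge of $Y$. Its size is
\[
t(\nabla):=\prod_v\delta_v!\,,
\]
which depends only on $\nabla$, because $2\delta_v$ is the degree of $v$ in
$\nabla$. We choose $s\in S_{X,Y}$ uniformly at random. The circuits of $s$
alternate between $X$ and $Y$, so flipping a whole circuit changes no degree.

Let $C$ be a circuit of $s$, and let $B$ be the union of the circuits before it.
It is enough to construct a walk from the realization $X\sd B$ to the
realization $X\sd B\sd C$. Write
\[
C=(u_0,w_1,u_1,w_2,\dots,w_\ell,u_\ell),\qquad u_\ell=u_0,\quad \ell\ge2,
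\]
where $u_{r-1}w_r\in X$ and $w_ru_r\in Y$ for all $r$. By shifting the indices
cyclically, we may assume that $d(u_0)$ is the largest of the numbers $d(u_r)$.
Choose $k$ with $0<k<\ell$ such that $d(u_k)$ is the smallest.

For each point $(i,j)$ of the grid $R=\{0,\dots,k\}\times\{k,\dots,\ell\}$, put
\begin{gather*}
F(i,j)=B\cup\bigcup_{i<r\le j}\{u_{r-1}w_r,\ w_ru_r\},\\
W(i,j)=X\sd F(i,j),\qquad W^*(i,j)=Y\sd F(i,j).
\end{gather*}
Thus we flip the earlier circuits and the arc of $C$ from $u_i$ to $u_j$. In
particular, $F(k,k)=B$ and $F(0,\ell)=B\cup C$. Flipping $\{u_{r-1}w_r,w_ru_r\}$
in $X$ moves one unit of degree from $u_{r-1}$ to $u_r$, and flipping it in $Y$
does the opposite. Hence $W(i,j)$ has degree sequence
$\bd+\one_{u_j}-\one_{u_i}$, and $W^*(i,j)$ has degree sequence
$\bd+\one_{u_i}-\one_{u_j}$. As the arc has even length, Lemma~\ref{lem:repair}
shows that
\begin{equation}\label{eq:repairable}
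\begin{aligned}
W(i,j)&\text{ has a repair if }d(u_i)\le d(u_j),\\
W^*(i,j)&\text{ has a repair if }d(u_i)\ge d(u_j).
\end{aligned}
\end{equation}

\subsection{(Step 2) -- mountain climbing}

We want to cross $R$ along the border between the two regions
in~\eqref{eq:repairable}. The following form of the mountain climbing lemma lets
us do so. Its proof is the usual path-following argument for Sperner's lemma and
the game of Hex (see~\cite{Gale}).

\begin{lemma}\label{lem:climb}
There is a sequence of distinct points of $R$, starting at $(k,k)$ and ending at
$(0,\ell)$, such that
\begin{enumerate}[label=\rm(\alph*)]
\item consecutive points differ by at most one in each coordinate;
\item every point $(i,j)$ of the sequence satisfies $d(u_i)\le d(u_j)$;
\item for every point $(i,j)$ of the sequence there is $(i',j')\in R$ with
$|i-i'|+|j-j'|=1$ and $d(u_{i'})\ge d(u_{j'})$.
\end{enumerate}
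\end{lemma}

\begin{proof}
Color the points with $i=k$ or $j=\ell$ black, and the other boundary points of
$R$ white. Color an interior point black if $d(u_i)\le d(u_j)$, and white
otherwise. Since $d(u_k)$ is minimal and $d(u_0)=d(u_\ell)$ is maximal, we have
$d(u_i)\le d(u_j)$ at every black point and $d(u_i)\ge d(u_j)$ at every white
point.

Call a unit segment of the grid a \emph{door} if its ends have different colors.
Each unit square has an even number of doors. The boundary of $R$ has exactly
two doors, and their black ends are $(k,k)$ and $(0,\ell)$. Enter the rectangle
through the first of these. Whenever we enter a square, we have used an odd
number of its doors, so we can leave it through an unused one. Therefore we
eventually leave the rectangle through the second boundary door.

The black ends of the doors we pass satisfy (a), (b) and (c). If a point occurs
twice, cut out the part of the sequence between the two occurrences.
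\end{proof}

We call this sequence the \textbf{route} of $C$.

\subsection{(Step 3) -- the sequence of moves}

By Lemma~\ref{lem:climb}(b) and~\eqref{eq:repairable}, for each point $(i,j)$ of
the route we can choose a repair $Z(i,j)$ of $W(i,j)$. At the two ends of the
route we have $u_i=u_j$, so $Z(k,k)=X\sd B$ and $Z(0,\ell)=X\sd B\sd C$.

Let $(i,j)$ and $(i_1,j_1)$ be consecutive points of the route. By
Lemma~\ref{lem:climb}(a), the four graphs $W(i,j)$, $Z(i,j)$, $W(i_1,j_1)$ and
$Z(i_1,j_1)$ agree outside a set $A$ of at most eight vertices. This set
consists of $u_i,u_j,u_{i_1},u_{j_1}$, at most two vertices $w_r$, and at most
one further vertex for each of the two repairs. Join $Z(i,j)$ to $Z(i_1,j_1)$ by
the path that Lemma~\ref{lem:local} gives for $A$. We call this path the
\textbf{leg starting at} $(i,j)$. The walk $\gamma_{X,Y}$ is the concatenation of
all legs of all circuits, in order.

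\begin{lemma}\label{lem:length}
The length of $\gamma_{X,Y}$ is $\cO(n^4)$.
\end{lemma}

\begin{proof}
Each leg has length less than $2^{28}$. A circuit with $2\ell$ edges has fewer
than $|R|\le\ell^2$ legs, and the sum of $\ell$ over all circuits is
$|\nabla|/2\le n^2$.
\end{proof}

The next lemma says that along every leg, the current graph and its encoding are
both close to realizations.

\begin{lemma}\label{lem:close}
For the leg starting at $(i,j)$ there are vertex sets $A$ and $A^*$, both
containing $u_i$ and $u_j$, such that
\begin{enumerate}[label=\rm(\roman*)]
\item $|A|\le8$, and every graph on the leg agrees with $W(i,j)$ outside $A$;
\item $|A^*|\le5$, and some realization agrees with $W^*(i,j)$ outside $A^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds by construction. For (ii), take $(i',j')$ as in
Lemma~\ref{lem:climb}(c). The graph $W^*(i',j')$ differs from $W^*(i,j)$ in a
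two-edge path with one end at $u_i$ or $u_j$. Together with $u_i$ and $u_j$,
this path spans at most four vertices, which include $u_{i'}$ and $u_{j'}$.
By~\eqref{eq:repairable}, $W^*(i',j')$ has a repair, and the repair involves at
most one further vertex.
\end{proof}

\section{Multicommodity flow -- counting the paths}\label{sec:count}

\begin{lemma}\label{lem:load}
Every edge of $\G$ has load $\cO(n^9)\cdot N$.
\end{lemma}

\begin{proof}
Fix an edge $e=GG'$ of $\G$. Its load is the total weight of the legs that
contain $e$, over all triples $(X,Y,s)$, where a leg has weight $1/t(X\sd Y)$.
For such a leg, starting at the point $(i,j)$ of the route of a circuit $C$,
write
\[
a=u_i,\quad b=u_j,\quad F=F(i,j),\quad W=X\sd F,\quad W^*=Y\sd F.
\]
The tuple $(W,a,b,W^*,s,F)$ determines the leg. Indeed, $X=W\sd F$ and
$Y=W^*\sd F$, and different legs of the same triple $(X,Y,s)$ have different
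sets $F$, because no leg starts at $(0,\ell)$. We count the tuples in three
stages.

\medskip
\emph{There are $\cO(n^4)$ choices for $(W,a,b)$.}
The set $A$ of Lemma~\ref{lem:close} has at most eight vertices, and it contains
the four or six vertices of the move $G\sd G'$. So there are $\cO(n^4)$ choices
for $A$. Since $a,b\in A$ and $W$ agrees with $G$ outside $A$, only $\cO(1)$
choices remain.

\medskip
\emph{Given these, there are $\cO(n^3)\cdot N$ choices for $W^*$.}
If $a\ne b$, the set $A^*$ has at most three vertices besides $a$ and $b$, so it
can be chosen in $\cO(n^3)$ ways. There are $N$ choices for the realization in
Lemma~\ref{lem:close}(ii), and then $\cO(1)$ choices for $W^*$. If $a=b$, then
$W^*$ is itself a realization.

\medskip
We now know $\nabla=X\sd Y=W\sd W^*$, and hence the weight $1/t(\nabla)$.

\medskip
\emph{Given these, there are at most $3n^2\,t(\nabla)$ choices for $(s,F)$.}
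Every edge of $\nabla$ lies in exactly one of $W$ and $W^*$. Call a pair of $s$
\textbf{bad} if both its edges lie in $W$ or both lie in $W^*$. This happens
precisely when exactly one of the two edges is in $F$.

Suppose first that $(i,j)=(k,k)$. Then $W$ and $W^*$ are realizations and there
are no bad pairs, so $s\in S_{W,W^*}$, which leaves $t(\nabla)$ choices. The set
$F$ is the union of an initial segment of the list of circuits of $s$, which
leaves at most $n^2$ choices.

Otherwise $F\cap C$ is a nonempty proper arc of $C$, and there are exactly two
bad pairs, one at each end of the arc. The one at $a$ consists of edges of
$W^*$, and the one at $b$ consists of edges of $W$. If $a\ne b$, then at each
$v\in\{a,b\}$ the edges of $\nabla$ are split between the two graphs as
$\delta_v+1$ and $\delta_v-1$. Choosing the bad pair first, we see that they can
be paired in
\[
\binom{\delta_v+1}{2}(\delta_v-1)!\le n\cdot\delta_v!
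\]
ways. If $a=b$, then the edges at $a$ are split evenly, and can be paired in
\[
\binom{\delta_a}{2}^2(\delta_a-2)!\le n^2\cdot\delta_a!
\]
ways. At every other vertex $v$ there are $\delta_v!$ ways. So there are at most
$n^2\,t(\nabla)$ choices for $s$. The pairing $s$ determines the list of
circuits, and its bad pairs identify $C$ and cut it into two arcs. The set $F$
consists of the circuits before $C$ and one of these two arcs, which leaves two
choices.

\medskip
The factor $t(\nabla)$ cancels against the weight. Hence the load of $e$ is at
most $\cO(n^4)\cdot\cO(n^3)N\cdot3n^2=\cO(n^9)\cdot N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:length} and~\ref{lem:load}, Theorem~\ref{thm:sinclair}
applies with $L=\cO(n^4)$ and $\rho=\cO(n^9)$. Thus $\trel=\cO(n^{13}/\beta)$.
This is $\cO(n^{17})$ in the unconstrained and bipartite models, and
$\cO(n^{19})$ in the directed model. Since $\log N\le n^2$, the theorem follows
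from~\eqref{eq:mix}.
\end{proof}

\section{Summary}\label{sec:summary}

The switch Markov chain mixes rapidly for all unconstrained, bipartite and
directed degree sequences, and in particular on every $P$-stable class. The
construction and the counting depend on the model only through
property~\eqref{eq:host} and Lemma~\ref{lem:local}. We have not tried to
optimize the exponents. It would be interesting to find a bound for directed
degree sequences that is comparable to those of~\cite{FQW} and~\cite{OAI}.

\end{document}
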